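\documentclass[aps,prd,preprint]{revtex4}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ep}{\varepsilon}
\begin{document}

\title{The complete one-loop M{\o}ller amplitude in\\ Krein-space quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Krein-space quantization with a fluctuating light cone has been proposed as a field theory that is finite at every order and agrees with ordinary QED. For M{\o}ller scattering, finiteness was asserted for the vacuum-polarization graph, which was left unevaluated \cite{PMT}. We prove that the complete one-loop amplitude, including the vertex, box and external-line corrections, is finite at all non-forward, non-backward physical momenta. This holds for every light-cone width $\ep>0$ and every even Schwartz smearing profile, with a photon mass as infrared regulator. We evaluate the polarization graph and show that the complete amplitude grows exactly as $\ep^{-3}$, with an explicit nonlocal coefficient. The amplitude does not interfere with the tree amplitude in the unpolarized cross section, and a positivity argument shows that no choice of real profile restores the Ward identity. Finally, we show that a two-loop vertex graph diverges at fixed $\ep$ and fixed photon mass.
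\end{abstract}

\maketitle

\section{Introduction}

Krein QFT grew out of the covariant quantization of the minimally coupled scalar field in de Sitter spacetime, where modes of negative norm have to be retained \cite{dS}.

Indefinite metrics in field theory go back to Dirac and Gupta \cite{DG}. In the Krein construction the extra modes replace the Feynman propagator by its real part, which is still singular on the light cone. Ford showed that metric fluctuations broaden this singularity \cite{Ford}, and Rouhani and Takook proposed combining the two mechanisms \cite{RT}. Payandeh, Mehrafarin and Takook then gave Feynman rules for QED and wrote down the vacuum-polarization contribution to M{\o}ller scattering \cite{PMT}. They stated that it is finite, and left open its value and its relation to observation. The closest later results are the following:

\noindent $\bullet$ The self-energy, polarization and vertex graphs were computed with the broadened light-cone term discarded, and the usual magnetic anomaly was reported \cite{FTZ}.

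\noindent $\bullet$ It was argued, from the boundedness of the propagator, that the $S$ matrix is finite at all orders and gives the standard results after renormalization \cite{T22}.

\noindent $\bullet$ The Gaussian-smeared scalar propagator and the massless scalar bubble were Fourier transformed exactly. The bubble has a pole at vanishing invariant momentum. The finiteness of general amplitudes was left open there \cite{T26}.

\noindent $\bullet$ Scalar self-energies were studied with a smeared Feynman propagator \cite{Matsui}.

\noindent $\bullet$ Anselmi showed that the unsmeared principal-value scalar bubble gives a purely imaginary amplitude and violates the optical theorem \cite{Ans}. Nonlocal divergences caused by mixing the two $i0$ prescriptions were found in \cite{AA,Ans}.

In this paper we treat the whole one-loop M{\o}ller amplitude and keep the light-cone term. Section III gives a convergence and power-counting theorem for loop integrals taken directly in Minkowski space. Section IV evaluates the graph of \cite{PMT} for a general real electron propagator. Section V proves that the complete amplitude is finite and compares it with QED, which answers the question of \cite{PMT} in the negative. Section VI shows that boundedness of the propagators does not make two-loop graphs finite.

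\section{Krein QFT Propagators}

We use the signature $(+,-,-,-)$ and write $\sigma=x^2/2$, $\alpha=e^2/4\pi$ and $\int_k=\int d^4k/(2\pi)^4$. The symbol $|k|$ denotes the Euclidean norm in a fixed frame, and $C$ denotes constants. A function $F(\sigma)$ has two Fourier transforms,
$$
\tilde F(k)=\int d^4x\,e^{ik\cdot x}F(x^2/2),\qquad
\hat F(\omega)=\int d\sigma\,e^{-i\omega\sigma}F(\sigma).
$$
They are related by the Fresnel integral
$\int d^4x\,e^{ik\cdot x+i\omega x^2/2}=-i\sgn(\omega)(2\pi/\omega)^2e^{-ik^2/2\omega}$,
which was applied to the Gaussian in \cite{T26}. With $\tau=-1/2\omega$ it gives
\begin{equation}
\tilde F(k)=4\pi i\int d\tau\,\sgn(\tau)\,\hat F(-1/2\tau)\,e^{i\tau k^2}. \label{FT}
\end{equation}
This holds in the sense of tempered distributions whenever $\hat F$ is bounded, because $e^{i\tau k^2}$ paired with a Schwartz function is $O(\tau^{-2})$.

The Krein Green's function is
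$$
G_0=-\frac{\delta(\sigma)-\theta(\sigma)B(\sigma)}{8\pi},\qquad
B=m^2\frac{J_1(m\sqrt{2\sigma})}{m\sqrt{2\sigma}}.
$$
Term by term, the Laplace transform of $\delta-\theta B$ at $\mathrm{Re}\,z>0$ is $e^{-m^2/2z}$. Therefore
\begin{equation}
\hat G_0(\omega)=-\frac{1}{8\pi}\,e^{im^2/2\omega}. \label{phase}
\end{equation}

Metric fluctuations shift $\sigma$ by a random amount $\sigma_1$ \cite{Ford}. Averaging over the shift gives the convolution
$$
G_\ep=\delta_\ep*G_0,\qquad \delta_\ep(\sigma)=\ep^{-1}\varphi(\sigma/\ep).
$$
We allow any real, even Schwartz profile $\varphi$ with unit integral. The usual choice is the standard Gaussian, with $\ep^2=\langle\sigma_1^2\rangle$. From (\ref{FT}) and (\ref{phase}) the propagators are as follows.

\noindent (i) Klein-Gordon field:
\begin{equation}
\tilde G_\ep(k)=g_\ep(k^2-m^2),\qquad
g_\ep(w)=-\frac i2\int d\tau\,\sgn(\tau)\,\hat\varphi(\ep/2\tau)\,e^{i\tau w}. \label{g}
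\end{equation}

\noindent (ii) Maxwell field, with regulator mass $\lambda$: $\ \tilde D_{\mu\nu}(k)=-\eta_{\mu\nu}\,g_\ep(k^2-\lambda^2)$.

\noindent (iii) Dirac field: $\ \tilde S(k)=(\slashed k+m)\,g_\ep(k^2-m^2)$, that is,
\begin{equation}
S(x)=i\slashed x\,a(\sigma)+b(\sigma) \label{S}
\end{equation}
with $a=G_\ep'$ and $b=mG_\ep$.

As in \cite{PMT}, lines carry the factors $iD_{\mu\nu}$ and $iS$, vertices carry $-ie\gamma^\mu$, and a fermion loop carries $-1$. In \cite{PMT} the Gaussian has total weight $\pi$ (see \cite{T26}) and the step $\theta(\sigma)$ is left sharp. The delta function that the step produces in $S$ is then smeared separately. Averaging the whole of $G_0$ preserves the relation $S=(i\slashed\partial+m)G$. Result 2 below covers both versions.

The distribution $g_\ep$ is real, tends to the principal value of $1/w$ as $\ep\to0$, and satisfies $g_\ep(Rv)=R^{-1}g_{\ep R}(v)$. We need three estimates. In them $\zeta>0$ and the integers $j,N\geq0$ are arbitrary, and the constants do not depend on $\zeta$.

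\noindent (A) $\ |\hat\varphi(\zeta/2\tau)|\leq C(1+\zeta)^{-N}(1+|\tau|)^N$. This follows from $(1+\zeta/|\tau|)(1+|\tau|)\geq1+\zeta$.

\noindent (B) $\ |\partial_v^jg_\zeta(v)|\leq C|v|^{-1-j}(1+\zeta|v|)^{-N}$ for $v\neq0$. Indeed, $\sgn(\tau)\hat\varphi(1/2\tau)$ is smooth and its $j$th derivative is $O((1+|\tau|)^{-j})$. For $\zeta=1$, (B) is the standard bound on the Fourier transform of such a symbol \cite{Stein}. Scaling gives the general case.

\noindent (C) Let $v_i(x_i)=\int d\tau\,s_i(\tau)e^{i\tau x_i}$ with $|s_i|\leq M_i(1+|\tau|)^N$, where the $x_i$ are distinct members of a coordinate system. If $\Psi$ is smooth and supported in a fixed compact set, then $|\int\Psi\prod v_i|\leq C\|\Psi\|_{C^{N'}}\prod M_i$ for some $N'$. To see this, perform the coordinate integrations first and use the decay of the Fourier transform of $\Psi$.

\section{Loop Integrals in Krein Space}

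A one-loop graph with $2\leq n\leq4$ lines is a sum of integrals
\begin{equation}
I_\ep=\lim_{\Lambda\to\infty}\int d^4k\,f(k/\Lambda)\,{\cal N}(k)\prod_{i=1}^ng_\ep(w_i),\qquad
w_i=(k+r_i)^2-m_i^2. \label{I}
\end{equation}
Here $r_1=0$, and ${\cal N}$ is a polynomial in $k$ and the $r_i$, of degree $d$ in $k$. The cutoff $f$ is real and smooth, equals $1$ for $|k|\leq1$ and vanishes for $|k|\geq2$. Convergence is not automatic. The factors are distributions, Wick rotation is unavailable, and $w_i$ can stay bounded as $|k|\to\infty$.

We impose two conditions on every nonempty set $E$ of lines:

\noindent (H1) At each real $k$ where $w_i=0$ for all $i\in E$, the vectors $k+r_i$, $i\in E$, are linearly independent.

\noindent (H2) The differences $r_i-r_j$, $i,j\in E$, span a space $V_E$ of dimension $|E|-1$ on which the Minkowski metric is nondegenerate.

\noindent These exclude Landau singularities of the first and second type \cite{ELOP}, with no restriction on the signs of the Landau parameters.

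Fix a unit of mass and insert $1=\int dy\,\delta(k^2-y)$ in (\ref{I}). Each $w_i$ becomes an affine function of $(k,y)\in\mathbb R^5$. Use a smooth dyadic partition of unity on $\mathbb R^5$, consisting of one central piece and pieces $\vartheta(k/R,y/R)$ with $R=2,4,8,\dots$, where $\vartheta$ is supported in a shell that avoids the origin. Put $(k,y)=R(z,z_5)$ and $h=1/R$. Omitting the cutoff for the moment, the piece at scale $R$ is
\begin{equation}
R^{\nu}\int d^4z\,dz_5\ \vartheta(z,z_5)\,h^d{\cal N}(z/h)\ \delta(F)\prod_ig_{\ep R}(L_i), \label{piece}
\end{equation}
where
$$
\nu=d+3-n,\qquad F=z^2-hz_5,\qquad L_i=z_5+2r_i\cdot z+h(r_i^2-m_i^2).
$$
The functions $F$, $L_i$ and $h^d{\cal N}(z/h)$ are polynomials in $h$, so we may let $h$ range over the closed interval $[0,1]$.

Consider a point of the shell, and a value of $h$, at which $F=0$. Let $E$ be the set of lines with $L_i=0$ there, and suppose first that $E$ is nonempty. We claim that $dF$ and the $dL_i$, $i\in E$, are linearly independent. For $h>0$ this is (H1). For $h=0$ we have $z\neq0$, since otherwise $L_i=0$ would give $z_5=0$ too. The equations $L_i=L_j$ show that $z$ is orthogonal to $V_E$. A relation $\alpha_0\,dF+\sum\alpha_i\,dL_i=0$ means
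$$
\sum\alpha_i=0,\qquad \alpha_0z=-\sum\alpha_ir_i\in V_E.
$$
Nondegeneracy of $V_E$ forces $\alpha_0=0$, and its dimension then forces all $\alpha_i=0$. This proves the claim.

Near such a point, $F$ and the $L_i$ with $i\in E$ therefore belong to a coordinate system that depends smoothly on $h$ and the $r_i$. By (B), the other propagators have uniformly bounded derivatives there. By (A) and (C), the neighborhood contributes at most
\begin{equation}
C\,R^\nu(1+\ep R)^{-N} \label{bound}
\end{equation}
to (\ref{piece}), for any $N$. If $E$ is empty, (B) gives the same bound, because the measure $\delta(z^2-c)\,d^4z$ of a fixed ball is bounded uniformly in $c$. By compactness, finitely many neighborhoods suffice for all $h\in[0,1]$. Thus (\ref{bound}) bounds the whole of (\ref{piece}). The central piece is bounded in the same way, with $R=1$.

In these coordinates the singular factors do not depend on the $r_i$, so derivatives with respect to the $r_i$ obey the same bound. Restoring the cutoff also preserves the bound. For $\Lambda\geq1$ the $j$th derivatives of $f(Rz/\Lambda)$ are $O((|z|+h)^{-j})$, and derivatives are needed only when $E$ is nonempty, where $(z,h)\neq(0,0)$. Summing (\ref{bound}) over $R$ and using dominated convergence, we obtain:

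\medskip
\noindent{\bf Result 1.} {\it Under (H1) and (H2), the limit (\ref{I}) exists for every $\ep>0$, is independent of $f$, and is smooth in the external momenta. If $\nu=d+3-n>0$, then $I_\ep$ and each of its momentum derivatives are $O(\ep^{-\nu})$ as $\ep\to0$.}
\medskip

This is also the value given by the coordinate-space rules. The coordinate-space propagators are smooth and polynomially bounded, so their product is a tempered distribution. The cutoff mollifies the first factor, and the product converges as a tempered distribution when $\Lambda\to\infty$.

\section{Vacuum Polarization in Krein Space}

In the first part of this section $S$ is any propagator of the form (\ref{S}) with real $a,b$ and
\begin{equation}
\int d\sigma\,\big[(1+|\sigma|)^{5/4}a^2+(1+|\sigma|)^{1/4}b^2\big]<\infty. \label{class}
\end{equation}
Since $B=O(\sigma^{-3/4})$ and $B'=O(\sigma^{-5/4})$, this includes the propagators of Section II. It also includes that of \cite{PMT}, whose Bessel tail we read with the factor $\sigma^{-3/2}$ produced by differentiation (compare \cite{FTZ}).

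The polarization tensor is $\Pi^{\mu\nu}=ie^2\tilde X^{\mu\nu}$, where
\begin{equation}
X^{\mu\nu}(x)=\mathrm{Tr}[\gamma^\mu S(x)\gamma^\nu S(-x)]
=8a^2x^\mu x^\nu+(4b^2-8\sigma a^2)\,\eta^{\mu\nu}. \label{X}
\end{equation}
With $z=\sqrt{2|y|}$, define
$$
\kappa_n(y)=z^nK_n(z)\quad(y>0),\qquad
\kappa_n(y)=-\frac\pi2z^nY_n(z)\quad(y<0).
$$
These functions are continuous, with $\kappa_1(0)=1$, $\kappa_2(0)=2$, $\kappa_3(0)=8$ and $|\kappa_n|\leq C(1+|y|)^{(2n-1)/4}$. For $t=q^2\neq0$, Eq.~(\ref{FT}) gives the transform of $\delta(x^2/2-\sigma)$ as the Abel-summed Bessel integral
$$
-8\pi\int_0^\infty d\tau\,\sin\Big(\tau t+\frac{\sigma}{2\tau}\Big)=-\frac{8\pi}{t}\,\kappa_1(-t\sigma).
$$
We superpose these transforms, replace $x^\mu x^\nu$ by $-\partial^2/\partial q_\mu\partial q_\nu$, and use the recurrence
$\partial_t[t^{-n}\kappa_n(-t\sigma)]=-\frac12t^{-n-1}\kappa_{n+1}(-t\sigma)$.
This gives $\Pi^{\mu\nu}=t\,\Pi(t)\,\eta^{\mu\nu}-\bar\Pi(t)\,q^\mu q^\nu$ with
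\begin{align}
\Pi(t)&=-\frac{32\pi ie^2}{t^3}\int d\sigma\,\big[2a^2\,W(-t\sigma)+t\,b^2\kappa_1(-t\sigma)\big], \label{Pi}\\
\bar\Pi(t)&=-\frac{64\pi ie^2}{t^3}\int d\sigma\,a^2\,\kappa_3(-t\sigma), \label{Pibar}
\end{align}
where $W(y)=\kappa_2(y)+y\kappa_1(y)$. The Ward identity would require $\Pi=\bar\Pi$. Condition (\ref{class}) makes both integrals absolutely convergent and allows $t\to0$ under the integral sign. With $\|a\|^2=\int a^2d\sigma$, we obtain:

\medskip
\noindent{\bf Result 2.} {\it For every real propagator satisfying (\ref{class}), $\Pi$ and $\bar\Pi$ are finite, continuous and purely imaginary for $t\neq0$, and
\begin{equation}
\lim_{t\to0}t^3\,\Pi=-128\pi ie^2\|a\|^2,\qquad
\lim_{t\to0}t^3\,\bar\Pi=-512\pi ie^2\|a\|^2. \label{pole}
\end{equation}
Unless $a=0$, the Ward identity fails and $\Pi$ has a third-order pole at $t=0$.}
\medskip

For a massless photon the graph of \cite{PMT} therefore behaves as $t^{-4}$ at small angles, whereas the tree graph behaves as $t^{-1}$. The coefficient is the integral of a square, so no adjustment of the smearing can cancel it. The argument does not apply to ordinary QED, where $a$ is complex.

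We now return to $G_\ep$ and expand (\ref{Pi}) as $\ep\to0$ at fixed $Q^2=-t>0$. The profile enters through four numbers,
$$
c_0=\int\varphi^2dv,\quad c_1=\int\varphi'^2dv,\quad
c_2=\int v^2\varphi'^2dv,\quad c_3=\int v^2\varphi'^2\ln|v|\,dv.
$$
Put $H=-8\pi G_\ep$. By (\ref{phase}), $|\hat H|=|\hat\delta_\ep|$. Plancherel's theorem then gives, exactly and for every mass,
\begin{equation}
\int H^2d\sigma=\frac{c_0}{\ep},\qquad
\int H'^2d\sigma=64\pi^2\|a\|^2=\frac{c_1}{\ep^3}. \label{norm}
\end{equation}
Thus, with the kernels evaluated at $y=Q^2\sigma$,
\begin{equation}
\Pi=\frac{2i\alpha}{Q^6}\Big\{\frac{4c_1}{\ep^3}-\frac{c_0m^2Q^2}{\ep}
+\int d\sigma\,\big[2H'^2(W-2)-m^2Q^2H^2(\kappa_1-1)\big]\Big\}. \label{split}
\end{equation}
In the remaining integral we insert
$$
H=\delta_\ep-\delta_\ep*(\theta B),\qquad
H'=\delta_\ep'-\tfrac12m^2\delta_\ep-\delta_\ep*(\theta B').
$$
Let $L=\ln(|y|/2)+2\gamma_E$. For either sign of $y$, the Bessel series give
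\begin{align*}
\kappa_1-1&=\tfrac12y(L-1)+O\big(y^2(1+|L|)\big),\\
W-2&=\tfrac14y^2\big(L-\tfrac12\big)+\tfrac1{12}y^3\big(L-\tfrac73\big)+O\big(y^4(1+|L|)\big).
\end{align*}
Because $\varphi$ is even, the term containing $\delta_\ep'^2$ contributes
$$
\frac{Q^4}{2\ep}\Big[c_2\Big(\ln\frac{\ep Q^2}{2}+2\gamma_E-\frac12\Big)+c_3\Big]+O(\ep\ln\ep).
$$
Every other term containing an explicit factor $\delta_\ep$ or $\delta_\ep'$ is $O(\ep\ln\ep)$. For $\delta_\ep\delta_\ep'(W-2)$ and $\delta_\ep^2(\kappa_1-1)$ this holds because the leading integrand is odd. For the rest it follows from the substitution $\sigma=\ep v$.

The two convolutions are bounded by $C(1+|\sigma|)^{-3/4}$ and $C(1+|\sigma|)^{-5/4}$, uniformly for small $\ep$. By dominated convergence their squares may be replaced by $\theta B^2$ and $\theta B'^2$. Put $\sigma=\ell^2/2$, so that $B=mJ_1(m\ell)/\ell$ and $B'=-m^2J_2(m\ell)/\ell^2$. These terms then tend to
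$$
\Phi=m^4\big\{2[Z(Q)-Z(0)]+Q^2[A_2(Q)-A_1(Q)+A_1(0)]\big\},
$$
where the values at $0$ are limits and
$$
A_n(Q)=Q\int_0^\infty d\ell\,K_1(Q\ell)J_n^2(m\ell),\qquad
Z(Q)=Q^2\int_0^\infty\frac{d\ell}{\ell}\,K_2(Q\ell)J_2^2(m\ell).
$$
Introduce
$$
\beta=\sqrt{1+4m^2/Q^2},\qquad \xi=\frac{\beta-1}{\beta+1},\qquad Q^2=\frac{m^2(1-\xi)^2}{\xi}.
$$
The tabulated integral $\int_0^\infty d\ell\,\ell K_0(Q\ell)J_n^2(m\ell)=\xi^n/(\beta Q^2)$ \cite{GR} gives $dA_n/dQ=-\xi^n/(\beta Q)$. Also $dZ/dQ=-QA_2$, and all these functions vanish as $Q\to\infty$. Since $dQ/(\beta Q)=-d\xi/2\xi$, integration yields
$$
A_n=\frac{\xi^n}{2n},\qquad Z=\frac{m^2(3\xi-\xi^3)}{24},\qquad
\Phi=\frac{m^6(1-\xi)^3(3-\xi)}{6\xi}=\frac{Q^6(\beta-1)^2(\beta+2)}{24}.
$$
Substituting in (\ref{split}), we obtain:

\medskip
\noindent{\bf Result 3.} {\it As $\ep\to0$ at fixed $Q>0$,
\begin{align}
\frac{\Pi(-Q^2)}{i\alpha}={}&\frac{8c_1}{(\ep Q^2)^3}
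+\frac1{\ep Q^2}\Big[c_2\Big(\ln\frac{\ep Q^2}{2}+2\gamma_E-\frac12\Big)+c_3-\frac{2c_0m^2}{Q^2}\Big]\nonumber\\
&+\frac{(\beta-1)^2(\beta+2)}{12}+o(1). \label{exp}
\end{align}}

For the Gaussian,
$$
c_0=\frac1{2\sqrt\pi},\qquad c_1=\frac1{4\sqrt\pi},\qquad c_2=\frac3{8\sqrt\pi},\qquad
c_3=c_2\Big(\frac43-\frac{\gamma_E}2-\ln2\Big).
$$
The finite term is the same for all profiles. It falls off as $m^4/Q^4$, so the logarithm $(\alpha/3\pi)\ln(Q^2/m^2)$ that makes the QED coupling run is absent even if the singular terms are discarded. As a check, the finite term equals $\frac16-\frac1{12}\beta(3-\beta^2)$. Up to sign, its nonconstant part is half the continuation of the QED absorptive factor $\frac16\beta(3-\beta^2)$. The unsmeared scalar bubble shows the same relation \cite{Ans}.

\section{M{\o}ller Amplitude in Krein Space}

Let electrons with momenta $p_1,p_2$ scatter into $p_1',p_2'$, and put $q=p_1-p_1'$. We take the Mandelstam variables and the photon mass in the range
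\begin{equation}
s>4m^2,\qquad t<0,\qquad u<0,\qquad 0<\lambda<2m. \label{range}
\end{equation}
Write $g_t=g_\ep(t-\lambda^2)$ and ${\cal J}_t=\bar u_1'\gamma^\mu u_1\,\bar u_2'\gamma_\mu u_2$. Exchanging the two final electrons defines $g_u$ and ${\cal J}_u$. The tree amplitude is ${\cal M}_0=e^2(g_t{\cal J}_t-g_u{\cal J}_u)$.

Tadpoles vanish because $\mathrm{Tr}[\gamma^\mu S(0)]=0$. Besides $\Pi$, the one-loop parts are the self-energy, the vertex, and the sum of the box and crossed box:
\begin{align*}
\Sigma(p)&=-ie^2\int_kg_\ep(k^2-\lambda^2)\,\gamma^\mu\tilde S(p+k)\gamma_\mu,\\
\Gamma^\rho(p',p)&=-ie^2\int_kg_\ep(k^2-\lambda^2)\,\gamma^\mu\tilde S(p'+k)\gamma^\rho\tilde S(p+k)\gamma_\mu,\\
{\cal B}&=-ie^4\int_kg_\ep(k^2-\lambda^2)\,g_\ep((k-q)^2-\lambda^2)\ \bar u_1'\gamma^\nu\tilde S(p_1-k)\gamma^\mu u_1\\
&\qquad\qquad\times\bar u_2'\big[\gamma_\nu\tilde S(p_2+k)\gamma_\mu+\gamma_\mu\tilde S(p_2'-k)\gamma_\nu\big]u_2.
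\end{align*}
External lines are treated in the standard way. The mass shift is subtracted, and each line contributes $\frac12\delta Z$ with $\delta Z=d\Sigma/d\slashed p$ at $\slashed p=m$. The $q^\mu q^\nu$ part of $\Pi^{\mu\nu}$ vanishes between the external spinors. Hence
\begin{align}
{\cal M}_1={}&e^2\big[t\,g_t^2\,\Pi(t)+2\,\delta Z\,g_t\big]{\cal J}_t
+e^2g_t\big[\bar u_1'\Gamma^\rho u_1\,\bar u_2'\gamma_\rho u_2+\bar u_1'\gamma_\rho u_1\,\bar u_2'\Gamma^\rho u_2\big]\nonumber\\
&+{\cal B}-(\mbox{exchange}). \label{M1}
\end{align}
Only the terms containing $\Pi$ were considered in \cite{PMT}.

We now verify (H1) and (H2). The lines of a box are two photons ($\gamma$) and two electrons ($e$). The square $(r_i-r_j)^2$ equals $m^2$ for a pair $\gamma e$, $t$ for the pair $\gamma\gamma$, and $x$ for the pair $ee$. Here $x=s$ for the box and $x=u$ for the crossed box. The self-energy has the lines $\gamma e$. The vertex and the polarization have the lines $\gamma ee$ and $ee$, with $x=t$. In every case $x<0$ or $x>4m^2$.

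When the lines of $E$ are on shell,
$$
2(k+r_i)\cdot(k+r_j)=m_i^2+m_j^2-(r_i-r_j)^2\equiv{\cal Y}_{ij}.
$$
So (H1) holds if $\det{\cal Y}_E\neq0$, and (H2) holds if the Gram determinant of $|E|-1$ differences spanning $V_E$ is nonzero. For a single line, ${\cal Y}=2m_i^2\neq0$. The other cases are:
$$
\begin{array}{c|c|c}
E&\det{\cal Y}_E&\mbox{Gram determinant}\\ \hline
\gamma e&\lambda^2(4m^2-\lambda^2)&m^2\\
\gamma\gamma&t(4\lambda^2-t)&t\\
ee&x(4m^2-x)&x\\
\gamma ee&2\lambda^2x(4m^2-\lambda^2-x)&x(4m^2-x)/4\\
\gamma\gamma e&2t[\lambda^2(4m^2-\lambda^2)-m^2t]&t(4m^2-t)/4\\
\gamma\gamma ee&\ tx[(4\lambda^2-t)(4m^2-x)-4\lambda^4]\ &stu/4
\end{array}
$$
No entry vanishes in the range (\ref{range}). In the last row, the bracket is negative for $x>4m^2$ and exceeds $4\lambda^2(4m^2-\lambda^2)$ for $x<0$. The exchange graphs follow from $t\leftrightarrow u$.

Result 1 therefore applies to every graph. For the polarization, self-energy, vertex and boxes, $(n,d)$ equals $(2,2)$, $(2,1)$, $(3,2)$ and $(4,2)$, so that $\nu=3,2,2,1$. Only the polarization can contribute at order $\ep^{-3}$. Its coefficient is given by (\ref{exp}), together with $g_t\to1/(t-\lambda^2)$.

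The direct and exchange terms cannot cancel at this order. With $\Delta_x=(x-2m^2)(x-6m^2)$ and real $v_1,v_2$, the standard M{\o}ller traces \cite{BLP} give
$$
\sum_{\rm spins}|v_1{\cal J}_t-v_2{\cal J}_u|^2=8\big[\Delta_s(v_1+v_2)^2+\Delta_uv_1^2+\Delta_tv_2^2\big]\geq32m^4(v_1^2+v_2^2),
$$
since $\Delta_s\geq-4m^4$ and $\Delta_t,\Delta_u\geq12m^4$.

Finally, $g_\ep$ is real, and so is every integral (\ref{I}) with a real numerator. Each term of (\ref{M1}) is thus $i$ times a real combination of products of Dirac matrices between spinors. Traces of products of the $\gamma^\mu$ are real, so $\sum_{\rm spins}{\cal M}_0^*{\cal M}_1$ is purely imaginary. The form factors of $\Gamma^\rho$ are extracted by such traces with real coefficients, so they are purely imaginary too. We have proved the main result:

\medskip
\noindent{\bf Result 4.} {\it For every real, even, normalized Schwartz profile, the following hold throughout the range (\ref{range}).

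\noindent (i) For every $\ep>0$, each graph of the one-loop M{\o}ller amplitude is finite and smooth in the momenta. The mass shift and $\delta Z$ are finite as well.

\noindent (ii) The complete amplitude grows exactly as $\ep^{-3}$:
\begin{equation}
\lim_{\ep\to0}\ep^3{\cal M}_1=-32\pi i\,\alpha^2c_1\Big[\frac{{\cal J}_t}{t^2(t-\lambda^2)^2}-\frac{{\cal J}_u}{u^2(u-\lambda^2)^2}\Big], \label{main}
\end{equation}
and at no momenta does the right-hand side vanish for all spins.

\noindent (iii) For every $\ep>0$, the virtual correction of order $\alpha^3$ to the unpolarized cross section is zero, and so is the real part of the one-loop Pauli form factor.}
\medskip

At this order, a graph containing a local counterterm can have poles only at $t=\lambda^2$ or $u=\lambda^2$. The limit (\ref{main}) has a double pole at $t=0$. The dependence on $\ep$ therefore cannot be absorbed in the physical parameters, as was proposed in \cite{T22}.

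Part (iii) extends Anselmi's observation on the scalar bubble \cite{Ans} to the whole process. Its proof uses only the reality of the propagators. It therefore applies also to the truncated propagators of \cite{FTZ}, whenever their loop integrals converge with a real cutoff. The real anomaly $\alpha/2\pi$ reported there cannot be the value of such an integral.

\section{Two-Loop Vertex in Krein Space}

Inserting the polarization in the photon line of the vertex gives
$$
\Gamma_2^\rho(P',P)=-ie^2\int_k{\cal D}^{\mu\nu}(k)\,\gamma_\mu\tilde S(P'+k)\gamma^\rho\tilde S(P+k)\gamma_\nu,\qquad
{\cal D}^{\mu\nu}=g_\ep(k^2-\lambda^2)^2\,\Pi^{\mu\nu}.
$$
The square of the principal value is undefined at $k^2=\lambda^2$. We allow any extension across that shell of the form $\eta^{\mu\nu}D_1(k^2)+k^\mu k^\nu D_2(k^2)$, with distributions $D_1,D_2$. The conclusion will not depend on this choice.

Fix $\ep>0$, $0<\lambda<2m$ and on-shell electron momenta $p\neq p'$. Choose an even, smooth, compactly supported $\psi\geq0$ on $\mathbb R^4$, with unit integral and with Fourier transform $\tilde\psi\geq0$. Let $\Gamma_{2,T}^\rho$ be the average of $\Gamma_2^\rho$ over $P=p+l/T$ and $P'=p'+l'/T$ with weight $\psi(l)\psi(l')$. The averaging replaces $\tilde S$ by
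$$
S^{(T)}(P)=\int d^4l\,\psi(l)\,\tilde S(P+l/T).
$$
This is a Schwartz function, so $\Gamma_{2,T}^\rho$ is well defined. If $\Gamma_2^\rho$ were a bounded function near $(p',p)$, the averages would stay bounded as $T\to\infty$.

Take $R_0$ small and fixed, and $K$ large. We split the integral into three parts with the weights $1-f(k/R_0)$, $f(k/R_0)-f(Tk/K)$ and $f(Tk/K)$.

\noindent (i) {\it Outer part.} First localize it smoothly to small neighborhoods of $k^2=0$ and $k^2=\lambda^2$. For bounded $k$, the electron lines are off shell near $k^2=0$, because $p\cdot k\neq0$ for a nonzero null $k$. Near $k^2=\lambda^2$, (H1) and (C) apply. For large $k$ with $|k^2|\leq c|k|$ and $c$ small, we have $|(P+k)^2-m^2|\geq c'|k|$. By (B), both electron lines and their derivatives then decrease rapidly, uniformly in $T$. These neighborhoods therefore contribute $O(1)$.

Elsewhere, by (\ref{Pi}), (\ref{Pibar}) and (B), ${\cal D}^{\mu\nu}$ is a function bounded by $C(1+|k|)^2(1+|k^2|)^{-N}$. For large $T$ we also have $|S^{(T)}(P)|\leq CT(1+|P|)$. For $|P|\leq m/2$ this is clear. For $|P|\geq m/2$, insert (\ref{g}) and integrate twice by parts in $l$, which gains a factor $(1+|\tau|/T)^{-2}$. Off the mass shell, $S^{(T)}/T\to0$. At large $k$ the electron lines decrease rapidly if $|k^2|\leq c|k|$, and ${\cal D}^{\mu\nu}$ does so otherwise. By dominated convergence, the outer part is $o(T^2)$.

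\noindent (ii) {\it Middle part.} Divide it into dyadic shells $k=Rz$ with $\frac12\leq|z|\leq2$ and $K/2T\leq R\leq4R_0$. Both coefficient functions in (\ref{X}) are integrable in $\sigma$. Hence, by (\ref{FT}),
$$
R^4\,\Pi^{\mu\nu}(Rz)=\eta^{\mu\nu}v_1(z^2)+z^\mu z^\nu v_2(z^2),
$$
where $v_1,v_2$ have Fourier transforms bounded by $C(1+\tau^2)$, uniformly in $R$. An electron line equals
$$
(\slashed P+R\slashed z+m)\,R^{-1}g_{\ep R}\big(2P\cdot z+Rz^2+(P^2-m^2)/R\big).
$$
The argument of $g_{\ep R}$ differs from $2p\cdot z$ by $O(R_0+1/K)$, together with its derivatives. The vectors $p,p'$ are timelike and span a timelike plane. So any $z\neq0$ is linearly independent of those among $p,p'$ that are orthogonal to it. Thus $z^2$ and the vanishing electron arguments serve as local coordinates, uniformly for small $R_0$ and large $K$. The factor $g_\ep(k^2-\lambda^2)^2$ is smooth here. By (B) and (C), each shell contributes $O(R^{-2})$, and the middle part is $O(T^2/K^2)$.

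\noindent (iii) {\it Inner part.} Put $k=z/T$. Then $T^{-4}\Pi^{\mu\nu}(z/T)$ is $ie^2$ times the Fourier transform of $X^{\mu\nu}(Tx)$. The integral of a Schwartz function against $\delta(x^2/2-\sigma)$ is bounded and continuous in $\sigma$. Therefore, as tempered distributions,
$$
X^{\mu\nu}(Tx)\to8\|a\|^2\,x^\mu x^\nu\,\delta(x^2/2).
$$
On compact sets of $z$, and with all derivatives,
$$
T^{-1}S^{(T)}(p+z/T)\to-\frac i2(\slashed p+m)\int d\tau\,\sgn(\tau)\,\tilde\psi(2\tau p)\,e^{2i\tau p\cdot z}.
$$
We use $(\slashed p+m)\gamma_\nu u(p)=2p_\nu u(p)$ and its conjugate, and write $f(z)=\int d^4w\,\check f(w)e^{iz\cdot w}$. Between spinors, $T^{-2}$ times the inner part then tends to
$$
8e^4\|a\|^2g_\ep(-\lambda^2)^2\ \bar u(p')\gamma^\rho u(p)\int d^4w\,\check f(w)\,\Omega(w/K),
$$
where, with $x=2\tau p+2\tau'p'+w$,
$$
\Omega(w)=-\int d\tau\,d\tau'\,\sgn(\tau\tau')\,\tilde\psi(2\tau p)\,\tilde\psi(2\tau'p')\,(p\cdot x)(p'\cdot x)\,\delta(x^2/2).
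$$
Choose a frame in which $p,p'$ span the $(x^0,x^1)$ plane. The delta function removes the $x^0$ integration and leaves the density $(p\cdot x)(p'\cdot x)/|x^0|=O(|x|)$. Thus $\Omega$ is polynomially bounded. It is continuous at $w=0$ by dominated convergence, since the lines $\tau=0$ and $\tau'=0$ then meet the light cone only at the origin. At $w=0$, a nonzero null $x$ has $\tau\tau'<0$ and $(p\cdot x)(p'\cdot x)>0$. Hence $\Omega(0)>0$.

Letting first $T\to\infty$ and then $K\to\infty$, and using (\ref{norm}), we obtain:

\medskip
\noindent{\bf Result 5.} {\it At fixed $\ep>0$ and $0<\lambda<2m$,
$$
\lim_{T\to\infty}T^{-2}\,\bar u(p')\Gamma_{2,T}^\rho u(p)
=\frac{2\alpha^2c_1}{\ep^3}\,g_\ep(-\lambda^2)^2\,\Omega(0)\ \bar u(p')\gamma^\rho u(p),\qquad\Omega(0)>0.
$$
Whenever $g_\ep(-\lambda^2)\neq0$, in particular for all sufficiently small $\ep\lambda^2$, this graph diverges on the mass shell at every $t<0$.}
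\medskip

The divergence is an infrared one. It comes from the pole (\ref{pole}), which stays at $k^2=0$ when the photon is given a mass.

\section{Conclusion}

With the Feynman rules of Krein-space QED and an averaged light cone, the complete one-loop M{\o}ller amplitude is finite, but it differs from the amplitude of QED. It has no interference with the tree amplitude in the unpolarized cross section, and its growth as $\ep^{-3}$ cannot be removed by local counterterms. The failure of the Ward identity and the forward pole follow from the reality of the electron propagator, whatever the profile. The same pole makes a two-loop graph diverge, so graph-by-graph finiteness ends at one loop.

These results assume a constant width and propagators that are averaged before they are multiplied, as in \cite{PMT,T26}. They do not cover modified interactions such as that of \cite{GHR}. Results 2 and 3 need no photon mass, while Result 4 keeps one and makes no claim about the limit $\lambda\to0$. Result 5 concerns a single graph, and the sum of all two-loop graphs has not been evaluated.

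\end{document}
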